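\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\cI{{\mathcal I}}
\newcommand\cH{{\mathcal H}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Invariant complex structures on 6-nilmanifolds]{Invariant complex structures on 6-nilmanifolds:\\ a short proof of the classification, with a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the classification of complex structures on 6-dimensional nilpotent Lie algebras due to Ceballos, Otal, Ugarte and Villacampa. Its hardest case becomes a statement about two vectors in Minkowski space. The proof also shows that the published list omits two one-parameter families and one further structure, which we add.
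\end{abstract}

\maketitle

\section{Introduction}

\noindent
A \emph{complex structure} on a real Lie algebra $\frg$ is an endomorphism $J$ with $J^2=-{\rm Id}$ for which the differential of every $(1,0)$-form has no component of type $(0,2)$. Two pairs $(\frg,J)$ and $(\frg',J')$ are \emph{equivalent} when some Lie algebra isomorphism carries $J$ to $J'$. For nilpotent $\frg$, such pairs describe the invariant complex structures on nilmanifolds.

In dimension 6, Salamon \cite{S} found the eighteen nilpotent Lie algebras that carry a complex structure, and Ugarte \cite{U} reduced the structure equations to a few families. Magnin \cite{M} computed equivalence classes on the indecomposable algebras by computer algebra. The abelian structures were classified by Andrada, Barberis and Dotti \cite{ABD}, and the non-nilpotent ones by Ugarte and Villacampa \cite{UV}. Using \cite{S,U,ABD,UV}, Ceballos, Otal, Ugarte and Villacampa treated the remaining cases and assembled the list \cite[Tables 1 and 2]{COUV}, which is still the standard reference (see for instance \cite{W}). Our purpose is to prove this classification more simply, without assuming any of those results.

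The difficult case is the one with two independent closed $(1,0)$-forms, where the structure is described by a complex $2\times2$ matrix $M$. In \cite{COUV} it is handled by solving the polynomial equations for a change of basis. Recently Pizarro and Villacampa \cite{PV} recovered its abelian part from the canonical forms for $*$-congruence \cite{HS}; the matrix problem for that part also occurs in Coffman's work on CR singularities \cite{C}.

Here we regard the two Hermitian parts of $M$ as vectors in Minkowski space, on which changes of basis act through Lorentz transformations. By Witt's theorem, the dimension of their span and the two eigenvalues of their Gram matrix form a complete set of invariants (Lemma~\ref{key}). No change of basis has to be computed, abelian and non-abelian structures are treated together, and the same numbers identify the real Lie algebra. Eigenvalues of Gram matrices are used in a similar spirit for metric 2-step algebras in \cite{CFS}.

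The argument reveals that the tables of \cite{COUV} need a correction. Their entries are pairwise inequivalent and lie on the stated algebras, but the list is not complete. It lacks one family on $\frh_2$, one structure on $\frh_4$ and one family on $\frh_5$. Theorem~\ref{main} is the full classification with these entries added, and Remark~\ref{correction} contains a direct check of the omission.

In Section~\ref{sec2} we reduce the structure equations to three types and solve the equivalence problem for each one. Apart from elementary linear algebra, this uses only Witt's theorem and the covering of the Lorentz group by ${\rm SL}(2,\C)$. The tables are read off in Section~\ref{sec3}. Section~\ref{sec4} adds a brief proof of the theorem of \cite{COUV} that the balanced and strongly Gauduchon properties are not closed under deformation. We do not revisit the application in \cite{COUV} to the Fr\"olicher spectral sequence.

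\section{Complex structures on 6-dimensional nilpotent Lie algebras}\label{sec2}

\noindent
Throughout, $\frg$ is a nilpotent Lie algebra of dimension 6 with a complex structure $J$, and $\frg^{1,0}\subset\frg_\C^*$ is the space of $(1,0)$-forms. We write $\omega^{jk}=\omega^j\wedge\omega^k$, $\omega^{j\bar k}=\omega^j\wedge\overline{\omega^k}$, and so on, and $\cI(\cdots)$ for the ideal generated by some 1-forms. Two structures are equivalent exactly when they have $(1,0)$-bases with the same structure equations. We call $J$ \emph{abelian} if $d\frg^{1,0}$ consists of $(1,1)$-forms.

The algebras are named as in \cite{U,COUV}. Each is given by $(de^1,\dots,de^6)$, with $jk$ standing for $e^{jk}=e^j\wedge e^k$:
$$
\begin{array}{ll}
\frh_{1}=(0,0,0,0,0,0), & \frh_{10}=(0,0,0,12,13,14),\\
\frh_{2}=(0,0,0,0,12,34), & \frh_{11}=(0,0,0,12,13,14+23),\\
\frh_{3}=(0,0,0,0,0,12+34), & \frh_{12}=(0,0,0,12,13,24),\\
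\frh_{4}=(0,0,0,0,12,14+23), & \frh_{13}=(0,0,0,12,13+14,24),\\
\frh_{5}=(0,0,0,0,13+42,14+23),\quad & \frh_{14}=(0,0,0,12,14,13+42),\\
\frh_{6}=(0,0,0,0,12,13), & \frh_{15}=(0,0,0,12,13+42,14+23),\\
\frh_{7}=(0,0,0,12,13,23), & \frh_{16}=(0,0,0,12,14,24),\\
\frh_{8}=(0,0,0,0,0,12), & \frh^-_{19}=(0,0,0,12,23,14-35),\\
\frh_{9}=(0,0,0,0,12,14+25), & \frh^+_{26}=(0,0,12,13,23,14+25).
\end{array}
$$

The following reduction is known from \cite{U,UV}. We include a direct proof, whose step (a) is due to Salamon \cite{S}.

\begin{proposition}\label{reduction}
There is a basis of $\frg^{1,0}$ with $d\omega^1=0$ and one of
\begin{align}
d\omega^2&=0, & d\omega^3&=\rho\,\omega^{12}+\textstyle\sum_{j,k=1}^2M_{jk}\,\omega^{j\bar k};\tag{I}\\
d\omega^2&=\omega^{1\bar1}, & d\omega^3&=\rho\,\omega^{12}+B\,\omega^{1\bar2}+C\,\omega^{2\bar1},\quad(\rho,B,C)\neq0;\tag{II}\\
d\omega^2&=\omega^{13}+\omega^{1\bar3}, & d\omega^3&=i\epsilon\,\omega^{1\bar1}\pm i(\omega^{1\bar2}-\omega^{2\bar1}).\tag{III}
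\end{align}
Here $\rho,\epsilon\in\{0,1\}$ and $M_{jk},B,C\in\C$. The type {\rm (I)}, {\rm (II)} or {\rm (III)} is determined by $J$.
\end{proposition}

\begin{proof}
Put $V_0=0$ and $V_{k+1}=\{\beta\in\frg_\C^*\mid d\beta\in\Lambda^2V_k\}$. These subspaces increase and are stable under conjugation. They exhaust $\frg_\C^*$ because $\frg$ is nilpotent. We use two consequences.
\begin{enumerate}
\item[(a)] If $\omega\in V_{k+1}\cap\frg^{1,0}$, then $d\omega\in(V_k\cap\frg^{1,0})\wedge V_k$. Indeed, this space is the kernel of the projection $\Lambda^2V_k\to\Lambda^2\frg^{0,1}$.
\item[(b)] If a subspace $S\subsetneq\frg_\C^*$ is stable under conjugation, there is a real form $\theta\notin S$ with $d\theta\in\Lambda^2S$. Indeed, choose $\theta$ in the first $V_k$ not contained in $S$.
\end{enumerate}
Take a basis of $\frg^{1,0}$ adapted to the filtration $V_k\cap\frg^{1,0}$. By (a),
$$
d\omega^1=0,\qquad d\omega^2=\omega^1\wedge\alpha,\qquad d\frg^{1,0}\subset\cI:=\cI(\omega^1,\omega^2),
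$$
where $\alpha$ belongs to some $V_k$ that does not contain $\omega^2$. Let $U=\langle\omega^1,\omega^{\bar1}\rangle\subset V_1$.

\smallskip
\emph{Case 1: some $\eta\in\frg^{1,0}\setminus\langle\omega^1\rangle$ has $d\eta\in\Lambda^2U$.}
Pass to the basis $(\omega^1,\eta,\omega^3)$ if $\eta\in\langle\omega^1,\omega^2\rangle$, and to $(\omega^1,\eta,\omega^2)$ otherwise. In the new basis $d\omega^2\in\Lambda^2U$, and still $d\frg^{1,0}\subset\cI$.

Apply (b) to $S=\langle\omega^1,\omega^2,\omega^{\bar1},\omega^{\bar2}\rangle$ and take as $\omega^3$ the $(1,0)$-part of $\theta$. Then $d\omega^3=d\theta-d\omega^{\bar3}$ lies both in $\cI$ and in $\Lambda^2S+\overline{\cI}$. Comparing monomials gives $d\omega^3\in\Lambda^2S$.

If $d\omega^2=0$, rescaling $\omega^3$ gives (I). Otherwise normalize $d\omega^2=\omega^{1\bar1}$. Of the five monomials that may appear in $d\omega^3$, only $\omega^{2\bar2}$ is not closed, so it does not appear. We remove $\omega^{1\bar1}$ by subtracting a multiple of $\omega^2$ from $\omega^3$. If now $d\omega^3\ne0$, rescaling $\omega^3$ gives (II). If $d\omega^3=0$, exchanging $\omega^2$ and $\omega^3$ gives (I).

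\smallskip
\emph{Case 2: there is no such $\eta$.}
Then $\alpha\notin U$. Since $V_k$ contains $\alpha$ and $U$ but not $\omega^{\bar2}$, we even have $\alpha\notin U+\langle\omega^{\bar2}\rangle$.

Let $\theta\notin U$ be any real form with $d\theta\in\Lambda^2U$, as given by (b). Its $(1,0)$-part $\eta$ satisfies $d\eta=d\theta-d\bar\eta$. If $\eta$ were in $\langle\omega^1,\omega^2\rangle$, then $d\eta$ would lie in $\cI(\omega^1)\cap\cI(\omega^{\bar1})$, hence in $\Lambda^2U$, which is excluded. So we may take $\omega^3=\eta$. Then $d\omega^3\in\cI\cap\overline{\cI}$ and $d\omega^3+d\omega^{\bar3}\in\Lambda^2U$, that is,
$$
d\omega^3=A\,\omega^{1\bar1}+\bar C\,\omega^{1\bar2}+C\,\omega^{2\bar1}+D\,\omega^{2\bar2},\qquad D\in\R.
$$
The identity $d^2\omega^3=0$ reads
$$
\omega^{1\bar1}\wedge(C\alpha+\bar C\bar\alpha)+D\,(\omega^{1\bar2}\wedge\alpha+\omega^{2\bar1}\wedge\bar\alpha)=0 .
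$$
Wedging with $\omega^{\bar1}$ shows that $D=0$. As we are not in Case 1, we conclude that
\begin{equation}\label{CD}
D=0,\qquad C\neq0,\qquad C\alpha+\bar C\bar\alpha\in U .
\end{equation}
Multiply $\omega^2$ and $\alpha$ by $iC$, so that $\alpha-\bar\alpha\in U$. Adding a multiple of $\omega^1$ to $\alpha$ then makes $\alpha$ real. The identity $d^2\omega^2=0$ and its conjugate give $\omega^1\wedge d\alpha=\omega^{\bar1}\wedge d\alpha=0$, so $d\alpha\in\Lambda^2U$.

Thus $\alpha$ itself is an admissible $\theta$. With this choice, \eqref{CD} says that $C$ is imaginary, and so
$$
d\omega^2=\omega^{13}+\omega^{1\bar3},\qquad d\omega^3=A\,\omega^{1\bar1}+ib\,(\omega^{1\bar2}-\omega^{2\bar1}),\qquad b\in\R\setminus\{0\}.
$$
Multiplying $\omega^1$ and $\omega^2$ by $\sqrt{|b|}$ makes $b=\pm1$. Adding an imaginary multiple of $\omega^1$ to $\omega^2$ makes $\Real A=0$. Multiplying $\omega^2$ and $\omega^3$ by a common real factor makes $A\in\{0,i\}$. This is (III).

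\smallskip
Finally, the space of closed $(1,0)$-forms has dimension at least 2 in (I), and equals $\langle\omega^1\rangle$ in (II) and (III). The form $\omega^{1\bar1}$ lies in $d\frg^{1,0}$ in (II) but not in (III).
\end{proof}

\subsection{Structures of type (I)}

Let $\cH$ be the real space of Hermitian $2\times2$ matrices, with the quadratic form $q=-\det$ of signature $(3,1)$. The set $\{q<0\}$ consists of two opposite cones, the positive and the negative definite matrices. Every plane in $\cH$ contains a non-zero traceless matrix, and hence a vector with $q>0$. We recall two classical facts.
\begin{itemize}
\item \emph{Witt's theorem} \cite[Theorem 3.9]{A}. In a non-degenerate real quadratic space, every bijective linear isometry between two subspaces, degenerate or not, extends to an isometry of the whole space.
\item The maps $H\mapsto PHP^*$ with $P\in{\rm SL}(2,\C)$ are exactly the isometries of $(\cH,q)$ that have determinant 1 and preserve each of the two cones.
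\end{itemize}

To a complex $2\times2$ matrix $M$ we attach the $\R$-linear map
$$
h_M\colon\C\longrightarrow\cH,\qquad h_M(z)=zM+\bar zM^*,
$$
and the three numbers
$$
r=\operatorname{rank}h_M,\qquad s=|M_{12}|^2+|M_{21}|^2-2\Real(M_{11}\overline{M_{22}}),\qquad\delta=2|\det M| .
$$
Expanding the determinant gives $q(h_M(z))=s|z|^2-2\Real(z^2\det M)$. Hence the quadratic form $q\circ h_M$ on the Euclidean plane $\C$ has eigenvalues $s\pm\delta$. If $r=1$ one of them vanishes, and if $r=2$ one of them is positive. So the only possibilities are
\begin{equation}\label{range}
r=0,\ \ s=\delta=0;\qquad\quad r=1,\ \ \delta=|s|;\qquad\quad r=2,\ \ s+\delta>0 .
\end{equation}

\begin{lemma}\label{key}
Two matrices $M,M'$ have the same triple $(r,s,\delta)$ if and only if $M'=uPMP^*$ for some $P\in{\rm SL}(2,\C)$ and some $u\in\C$ with $|u|=1$.
\end{lemma}

\begin{proof}
The factor $u$ composes $h_M$ with a rotation of $\C$, and $P$ composes it with an isometry of $\cH$. Neither changes the rank or the eigenvalues.

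Conversely, suppose that the triples agree. After rotations we may assume that $h_M$ and $h_{M'}$ have the same kernel and that $q\circ h_M=q\circ h_{M'}$. For $r=2$, diagonalize both forms. For $r=1$, move both kernels to $i\R$, so that both forms equal $2s(\Real z)^2$. Now $h_M(z)\mapsto h_{M'}(z)$ is a bijective isometry between the two images, and it extends to an isometry $L$ of $\cH$.

Replacing $(L,M')$ by $(-L,-M')$ if necessary, we may assume that $L$ preserves each cone. The orthogonal complement of the image of $h_M$ has dimension at least 2, so it contains a vector with $q>0$. The reflection in this vector fixes that image pointwise and preserves each cone. Composing with it if necessary, we get $\det L=1$. Thus $h_{M'}(z)=Ph_M(z)P^*$ for some $P\in{\rm SL}(2,\C)$. Since $2M=h_M(1)-ih_M(i)$, it follows that $M'=PMP^*$.
\end{proof}

\begin{proposition}\label{equivI}
Two structures of type {\rm (I)} are equivalent if and only if they have the same $\rho$, the same $r$, and pairs $(s,\delta)$ that are equal (if $\rho=1$) or equal up to a positive factor (if $\rho=0$).
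\end{proposition}

\begin{proof}
The structure is abelian exactly when $\rho=0$, so $\rho$ is an invariant. Except in the trivial case $d\omega^3=0$, the closed $(1,0)$-forms are $\langle\omega^1,\omega^2\rangle$. So a change of basis acts linearly on $\omega^1,\omega^2$ and rescales $\omega^3$ modulo closed forms. It replaces $(\rho,M)$ by $(\kappa\rho\det Q,\ \kappa\,QMQ^*)$, with arbitrary $Q\in{\rm GL}(2,\C)$ and $\kappa\in\C^*$.

Writing $Q=tP$ with $P\in{\rm SL}(2,\C)$, the new matrix is $\kappa|t|^2PMP^*$. If $\rho=1$ we need $\kappa=t^{-2}$, so $\kappa|t|^2$ is an arbitrary number of modulus 1. If $\rho=0$ it is an arbitrary non-zero number. Multiplying $M$ by $w$ multiplies $(s,\delta)$ by $|w|^2$, so Lemma~\ref{key} gives the result.
\end{proof}

The same invariants identify $\frg$. As in \cite{S,U}, we look at the squares of exact 2-forms.

\begin{proposition}\label{algI}
Let $J$ be of type {\rm (I)}. If $\rho=r=0$, then $\frg\cong\frh_1$. If $\rho=0$ and $r=1$, then $\frg\cong\frh_3$ for $s\neq0$ and $\frg\cong\frh_8$ for $s=0$. In all other cases $\frg$ is isomorphic to
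$$
\begin{array}{ll}
\frh_2\ \text{ if }\ \delta>|\rho-s|,\qquad&\frh_4\ \text{ if }\ \delta=|\rho-s|>0,\\[2pt]
\frh_5\ \text{ if }\ \delta<|\rho-s|,&\frh_6\ \text{ if }\ \delta=|\rho-s|=0.
\end{array}
$$
\end{proposition}

\begin{proof}
The algebra is determined by its space $\Pi\subset\Lambda^2\R^4$ of real exact 2-forms, where $\R^4$ is spanned by the real and imaginary parts of $\omega^1,\omega^2$. The elements of $\Pi$ are
$$
\tau_z=2\,d\Real(iz\,\omega^3)=2\rho\Real(iz\,\omega^{12})+i\textstyle\sum_{j,k} h_M(z)_{jk}\,\omega^{j\bar k},\qquad z\in\C .
$$
Thus $\dim\Pi=2$ if $\rho=1$, and $\dim\Pi=r$ if $\rho=0$. Moreover,
$$
\tau_z\wedge\tau_z=2\bigl(\rho|z|^2-q(h_M(z))\bigr)\,\omega^{12\bar1\bar2},
$$
and the quadratic form in parentheses has eigenvalues $\rho-s\pm\delta$. A 2-form is decomposable exactly when its square vanishes, which settles the cases $\dim\Pi\le1$. For $\dim\Pi=2$ we choose a basis $\tau,\tau'$ of $\Pi$ according to this quadratic form.
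\begin{itemize}
\item If it is indefinite, take $\tau^2=\tau'^2=0\neq\tau\wedge\tau'$. Then $(\tau,\tau')=(e^{12},e^{34})$.
\item If it is zero, $\tau$ and $\tau'$ are decomposable and have a common factor. Then $(\tau,\tau')=(e^{12},e^{13})$.
\item If it has rank one, take $\tau=e^{12}$ in its radical. From $\tau'\wedge e^{12}=0\ne\tau'^2$ we get $\tau'=e^{14}+e^{23}$ for some $e^3,e^4$ completing a basis.
\item If it is definite, take $\tau^2=\tau'^2\ne0=\tau\wedge\tau'$. Then $\tau+i\tau'$ has square zero and non-zero product with its conjugate, so it equals $(e^1+ie^2)\wedge(e^3+ie^4)$ in some basis.
\end{itemize}
These four cases give $\frh_2$, $\frh_6$, $\frh_4$ and $\frh_5$, respectively.
\end{proof}

\subsection{Structures of types (II) and (III)}

For these types every change of basis is triangular, so equivalence is easy to decide. The normal forms are those of \cite{COUV,UV}. In type (II) we identify the Lie algebra from a pencil of real $2\times2$ matrices.

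\begin{proposition}\label{typeII}
Each structure of type {\rm (II)} is equivalent to exactly one whose triple $(\rho,B,C)$ has the form
$$
(1,B,c),\qquad(0,1,c)\qquad\text{or}\qquad(0,0,1),
$$
with $B\in\C$ and $c\geq0$. Write $c$ for the last entry in all three cases, and put
$$
\Delta=c^4-2(|B|^2+\rho)\,c^2+(|B|^2-\rho)^2 .
$$
\begin{enumerate}
\item[\rm(i)] Let $c\neq|\rho-B|$. If $c=0$ and $\rho=|B|=1$, then $\frg\cong\frh_{16}$. Otherwise $\frg\cong\frh_{13}$, $\frh_{14}$ or $\frh_{15}$ according as $\Delta<0$, $\Delta=0$ or $\Delta>0$.
\item[\rm(ii)] Let $c=|\rho-B|$. If $\rho=0$, then $\frg\cong\frh_9$. If $\rho=1$, then $\frg\cong\frh_7$ for $B=1$, $\frg\cong\frh_{10}$ for $B=0$, $\frg\cong\frh_{11}$ for all other real $B$, and $\frg\cong\frh_{12}$ for $B\notin\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The closed $(1,0)$-forms are $\langle\omega^1\rangle$, and those with differential in $\langle\omega^{1\bar1}\rangle$ are $\langle\omega^1,\omega^2\rangle$. So any other basis of type (II) has the form
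$$
a\,\omega^1,\qquad|a|^2\omega^2+b\,\omega^1,\qquad\kappa\,\omega^3+f\omega^2+g\,\omega^1\qquad(a\kappa\neq0).
$$
It has coefficients $(\rho',B',C')$ exactly when $\kappa(\rho,B,C)=|a|^2(a\rho',aB',\bar aC')$ and the terms in $\omega^{1\bar1}$ agree. The last condition only determines $f$. Hence the triple is defined up to a common factor and a rotation of $C$, which is the first assertion.

Put $\omega^1=e^1+ie^2$, $\omega^2=-2(e^3+ie^4)$ and $\omega^3=-2(e^5+ie^6)$. Then $e^1,e^2,e^3$ are closed, $de^4=e^{12}$, and
$$
d(e^5+ie^6)=\varphi_1\wedge e^3+\varphi_i\wedge e^4,\qquad\text{where}\quad\varphi_z=(\rho z+B\bar z)\,\omega^1-cz\,\omega^{\bar1}.
$$
Identify $\varphi_z$ with the real matrix whose rows are the coordinates of $\Real\varphi_z$ and $\Imag\varphi_z$ in the basis $e^1,e^2$. With $X=\varphi_1$ and $Y=\varphi_i$ we have
$$
\binom{de^5}{de^6}=X\binom{e^{13}}{e^{23}}+Y\binom{e^{14}}{e^{24}},
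$$
and for $z=z_1+iz_2$,
\begin{equation}\label{pencil}
\det(z_1X+z_2Y)=\det\varphi_z=|\rho z+B\bar z|^2-c^2|z|^2 .
\end{equation}
This quadratic form has eigenvalues $(\rho\pm|B|)^2-c^2$, whose product is $\Delta$.

Two operations preserve the isomorphism class of $\frg$. We may replace $(X,Y)$ by $(KXL,KYL)$ with $K,L$ invertible, by changing the bases of $\langle e^1,e^2\rangle$ and $\langle e^5,e^6\rangle$ and rescaling $e^3,e^4$. We may also replace $X$ by $aX+bY$ with $a,b$ real and $a\neq0$, by rescaling $e^3$ and adding a multiple of it to $e^4$.

(i) Here $\det Y=|\rho-B|^2-c^2\neq0$, so we may take $Y={\rm Id}$. Up to conjugation and $X\mapsto aX+b\,{\rm Id}$, the matrix $X$ is one of
$$
\mat0000,\qquad\mat1000,\qquad\mat00{-1}0,\qquad\mat01{-1}0 .
$$
Up to the order and signs of $e^5,e^6$, these give the equations of $\frh_{16}$, $\frh_{13}$, $\frh_{14}$ and $\frh_{15}$. The form \eqref{pencil} is respectively degenerate, indefinite, degenerate and definite. The first case occurs exactly when $\varphi_z=0$ for some $z\ne0$, that is, when $c=0$ and $|B|=\rho=1$.

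(ii) For the triples $(0,1,1)$, $(1,1,0)$ and $(1,0,1)$, the pair $\frac12(de^5,de^6)$ equals $(0,\,e^{23}-e^{14})$, $(e^{13},e^{23})$ and $(-e^{24},e^{23})$. Up to relabelling and scaling, these are $\frh_9$, $\frh_7$ and $\frh_{10}$.

In the remaining cases $\rho=1$, $B\neq0,1$, and $Y$ has rank one, so we may take $Y=\mat0010$. By \eqref{pencil}, the form $z_1^2\det X-z_1z_2X_{12}$ is then a non-zero multiple of $z_1^2\Real B+z_1z_2\Imag B$.

If $B$ is real, then $X_{12}=0\neq X_{11}X_{22}$. Removing $X_{21}$ by the second operation and rescaling gives $(de^5,de^6)=(e^{13},e^{14}+e^{23})$, which is $\frh_{11}$. If $B$ is not real, then $X_{12}\neq0$ and we may take $X_{11}e^1+X_{12}e^2$ as a new $e^2$. We remove $X_{21}$ as before, and $X_{22}$ by subtracting a multiple of $e^5$ from $e^6$. After rescaling this gives $(e^{23},e^{14})$, which is $\frh_{12}$ with $e^1,e^2$ exchanged.
\end{proof}

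\begin{proposition}\label{typeIII}
The four structures of type {\rm (III)} are pairwise inequivalent. The Lie algebra is $\frh_{19}^-$ for $\epsilon=0$ and $\frh_{26}^+$ for $\epsilon=1$.
\end{proposition}

\begin{proof}
With $\omega^1=e^1+ie^2$, $\omega^2=4(e^4+ie^5)$ and $\omega^3=2e^3\pm8ie^6$, the algebra is $(0,0,\epsilon\cdot12,13,23,14+25)$. For $\epsilon=1$ this is $\frh_{26}^+$. For $\epsilon=0$ it becomes $\frh_{19}^-$ on exchanging $e^2,e^3$ and changing the sign of $e^5$. The first Betti number $3-\epsilon$ determines $\epsilon$.

The closed $(1,0)$-forms are $\langle\omega^1\rangle$, and those with differential in $\cI(\omega^1)$ are $\langle\omega^1,\omega^2\rangle$. So two bases of type (III) differ by a triangular matrix, say with diagonal $(a,b,\kappa)$. The equation for $d\omega^2$ gives $b=a\kappa=a\bar\kappa$. The coefficient of $\omega^{2\bar1}$ in $d\omega^3$ is multiplied by $\kappa/(b\bar a)=|a|^{-2}>0$, so the sign $\pm$ cannot change.
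\end{proof}

\section{Classification of complex structures}\label{sec3}

\noindent
Except where $d\omega^3$ is written out, the entries of Table~1 refer to the equations
\begin{equation}\label{lamD}
d\omega^1=d\omega^2=0,\qquad d\omega^3=\rho\,\omega^{12}+\omega^{1\bar1}+\lambda\,\omega^{1\bar2}+D\,\omega^{2\bar2},
\end{equation}
with $\lambda\geq0$, $D=x+iy$ and $y\geq0$. Table~2 refers to (II) with $C=c\geq0$, and to (III). The entries without a star are exactly those of \cite[Tables 1 and 2]{COUV}. The three ranges with $\lambda>0$ given there for the non-abelian structures on $\frh_5$ are merged here into one line.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\multicolumn{3}{c}{\bf Table 1: Structures of type (I)}\\[3pt]
\hline
$\frg$ & Abelian ($\rho=0$) & Non-abelian ($\rho=1$)\\ \hline
$\frh_1$ & $d\omega^3=0$ & ---\\ \hline
$\frh_2$ & $\lambda=0,\ y=1$ & $\lambda=1,\ y>0$\\
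 & & $\star\ \ \lambda=0,\ y=0,\ x<-\frac14$\\ \hline
$\frh_3$ & $\lambda=0,\ D=\pm1$ & ---\\ \hline
$\frh_4$ & $\lambda=1,\ D=\frac14$ & $\lambda=1,\ y=0,\ x\neq0$\\
 & & $\star\ \ \lambda=0,\ D=-\frac14$\\ \hline
$\frh_5$ & $\lambda=1,\ y=0,\ 0\le x<\frac14$ & $d\omega^3=\omega^{12}$\\
 & & $\lambda=0,\ 4y^2<1+4x$\\
 & & $\lambda>0,\ x=0,\ 2y<\min\{\lambda^2,|1-\lambda^2|\}$\\
 & & $\star\ \ x=0,\ 0<2y=\lambda^2<\frac12$\\ \hline
$\frh_6$ & --- & $\lambda=1,\ D=0$\\ \hline
$\frh_8$ & $\lambda=0,\ D=0$ & ---\\ \hline
\end{tabular}

\bigskip
\begin{tabular}{|c|l|l|}
\multicolumn{3}{c}{\bf Table 2: Structures of types (II) and (III)}\\[3pt]
\hline
$\frg$ & Abelian ($\rho=0$) & Non-abelian ($\rho=1$ in type (II))\\ \hline
$\frh_7$ & --- & $B=1,\ c=0$\\ \hline
$\frh_9$ & $B=c=1$ & ---\\ \hline
$\frh_{10}$ & --- & $B=0,\ c=1$\\ \hline
$\frh_{11}$ & --- & $c=|B-1|,\ B\in\R\setminus\{0,1\}$\\ \hline
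$\frh_{12}$ & --- & $c=|B-1|,\ B\notin\R$\\ \hline
$\frh_{13}$ & --- & $c\neq|B-1|,\ (c,|B|)\neq(0,1),\ \Delta<0$\\ \hline
$\frh_{14}$ & --- & $c\neq|B-1|,\ (c,|B|)\neq(0,1),\ \Delta=0$\\ \hline
$\frh_{15}$ & $B=0,\ c=1$ & $c\neq|B-1|,\ (c,|B|)\neq(0,1),\ \Delta>0$\\
 & $B=1,\ c\neq1$ & \\ \hline
$\frh_{16}$ & --- & $c=0,\ |B|=1,\ B\neq1$\\ \hline
$\frh_{19}^-$ & --- & (III) with $\epsilon=0$, either sign\\ \hline
$\frh_{26}^+$ & --- & (III) with $\epsilon=1$, either sign\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{theorem}\label{main}
Each entry of Tables 1 and 2 defines a complex structure on the Lie algebra shown beside it. Every complex structure on a $6$-dimensional nilpotent Lie algebra is equivalent to exactly one of these structures.
\end{theorem}

\begin{proof}
The equations have no terms of type $(0,2)$, and Section~\ref{sec2} converts them into the real equations of the named algebras, so they define complex structures. Propositions~\ref{typeII} and~\ref{typeIII} give Table~2; note that $\Delta=(c^2-|B|^2)^2$ when $\rho=0$.

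By Propositions~\ref{reduction} and~\ref{equivI}, it remains to see that Table~1 realizes each triple in \eqref{range} exactly once for $\rho=1$, and exactly once up to scaling of $(s,\delta)$ for $\rho=0$. The algebras are then given by Proposition~\ref{algI}. The case $r=0$ means $d\omega^3=\rho\,\omega^{12}$, which gives $\frh_1$ or $\frh_5$. For \eqref{lamD} we have $M=\mat1\lambda0D$, so
$$
s=\lambda^2-2x,\qquad\delta=2|D|,\qquad r=\begin{cases}1&\text{if }\lambda=y=0,\\2&\text{otherwise.}\end{cases}
$$
In particular, for fixed $\lambda$ the map $D\mapsto(s,\delta)$ is a bijection from the half-plane $y\geq0$ onto the sector $\delta\geq|\lambda^2-s|$, and it sends the real axis to the boundary.

\smallskip
\emph{Let $\rho=0$.}
\begin{itemize}
\item If $r=1$, only the sign of $s$ matters. The three possibilities are given by $\lambda=0$ with $D=\pm1$ (on $\frh_3$) and $D=0$ (on $\frh_8$).
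\item If $r=2$ and $\delta>|s|$, the algebra is $\frh_2$. For $\lambda=0$ and $D=x+i$, the ratio $s/\delta=-x/\sqrt{1+x^2}$ takes each value in $(-1,1)$ once.
\item If $r=2$ and $\delta\leq|s|$, then $s>0$. For $\lambda=1$ and $D=x\in[0,\frac14]$, the ratio $\delta/s=2x/(1-2x)$ takes each value in $[0,1]$ once. The algebra is $\frh_4$ for $x=\frac14$ and $\frh_5$ otherwise.
\end{itemize}

\emph{Let $\rho=1$.}
\begin{itemize}
\item If $r=1$, take $\lambda=y=0$ and $x=-s/2$. Comparing $|2x|$ with $|1+2x|$ gives $\frh_2$ for $x<-\frac14$, $\frh_4$ for $x=-\frac14$, and $\frh_5$ for $x>-\frac14$.
\item If $r=2$ and $\delta\geq|1-s|$, take $\lambda=1$. This gives $\frh_2$ for $y>0$, $\frh_4$ for $y=0\neq x$, and $\frh_6$ for $D=0$.
\item If $r=2$ and $|s|<\delta<|1-s|$, take $\lambda=0$ and $y>0$. The algebra is $\frh_5$, and the upper bound reads $4y^2<1+4x$. Together with the case $r=1$, $x>-\frac14$, this is the line $\lambda=0$ of $\frh_5$.
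\item If $r=2$, $\delta\leq|s|$ and $\delta<|1-s|$, then $s>0$. Take $\lambda=\sqrt s$, $x=0$ and $y=\delta/2$. The algebra is $\frh_5$, and the conditions read $2y\leq\lambda^2$ and $2y<|1-\lambda^2|$. These are the last two lines of $\frh_5$.
\end{itemize}
The cases are disjoint and exhaust \eqref{range}.
\end{proof}

The eighteen algebras are pairwise non-isomorphic (see \cite{S}). Hence the entries beside a given algebra parametrize its complex structures modulo automorphisms.

\begin{remark}\label{correction}
Each starred structure shares its pair $(s,\delta)$ with an unstarred one and differs from it only in $r$. This difference can be seen without Lemma~\ref{key}. Take $\rho=1$ in \eqref{lamD}. If $\lambda=y=0$, then
$$
d(\omega^3+\omega^{\bar3})=\omega^{12}+\omega^{\bar1\bar2}
$$
is a non-zero exact form with no $(1,1)$-part. For all other parameters no such form exists, because the $(1,1)$-parts of $d\omega^3$ and $d\omega^{\bar3}$ are linearly independent. So the structures with $\lambda=0$ and real $D\leq-\frac14$ are not equivalent to any structure with $\lambda=1$. They nevertheless lie on $\frh_2$ or $\frh_4$, as \cite[Proposition 2.4]{COUV} also shows.

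The omission comes from the equality case of \cite[Lemma 2.8 and Corollary 2.9]{COUV}, where the change of basis constructed there can be singular. For example, that corollary would identify $(\lambda,D)=(1,\frac14)$ with $(0,-\frac14)$, and $(\lambda,\frac i2\lambda^2)$ with $(0,-\frac12\lambda^2)$. We have not compared the starred entries with the representatives in \cite{M}, which are written as real matrices.
\end{remark}

\section{Strongly Gauduchon and balanced metrics}\label{sec4}

\noindent
A Hermitian metric with fundamental form $\Omega$ on a complex threefold is \emph{balanced} if $d\Omega^2=0$, and \emph{strongly Gauduchon} if $\partial\Omega^2$ is $\bar\partial$-exact. The next result is \cite[Theorem 5.9]{COUV}. The family and the metrics below are the ones found there, in a rescaled basis. For the central fibre we use the easy direction of Popovici's criterion in terms of positive currents \cite{P}, which avoids both symmetrization and the classification of invariant metrics.

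\begin{theorem}
There is a holomorphic family $(N,J_a)_{|a|<1}$ of compact complex threefolds such that $(N,J_a)$ is balanced for $a\neq0$, while $(N,J_0)$ has no strongly Gauduchon metric.
\end{theorem}

\begin{proof}
Consider the structure of type (I) with $d\omega^3=\Theta=\omega^{1\bar1}+\omega^{1\bar2}-\omega^{2\bar1}$. It has $\rho=0$ and $r=s=\delta=2$, so $\frg\cong\frh_4$. This algebra has rational structure constants, so by Malcev's theorem its simply connected group has a compact quotient $N$ by a lattice.

For $|a|<1$ put $\mu=\omega^1+a(\omega^{\bar1}+\omega^{\bar2})$, and let $J_a$ have the $(1,0)$-basis $\mu,\omega^2,\omega^3$. Since
$$
\Theta=\mu\wedge(\omega^{\bar1}+\omega^{\bar2})-\omega^{2\bar1},
$$
the forms $da,\mu,\omega^2,\omega^3$ generate a differential ideal on $N\times\{|a|<1\}$. Hence the $J_a$ are integrable and form a holomorphic family.

The same formula gives $\mu\wedge\bar\mu\wedge\Theta=-|a|^2\omega^{1\bar12\bar2}$, while $\omega^{2\bar2}\wedge\Theta=\omega^{1\bar12\bar2}$. So the closed real form $F=i\,\mu\wedge\bar\mu+i|a|^2\omega^{2\bar2}$ on $N$ satisfies $F\wedge\Theta=F\wedge\bar\Theta=0$. For $a\neq0$ the form $\Omega=F+i\,\omega^{3\bar3}$ is positive, and $\Omega^2=F^2+2iF\wedge\omega^{3\bar3}$ is closed.

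Suppose that some metric $\Omega$ on $(N,J_0)$ satisfies $\partial\Omega^2=\bar\partial\gamma$, with $\gamma$ of type $(3,1)$. Then $\Omega^2-\gamma-\bar\gamma$ is closed. The form $2\omega^{1\bar1}=d(\omega^3-\omega^{\bar3})$ is exact, so Stokes' theorem and bidegrees give
$$
0=\int_N(\Omega^2-\gamma-\bar\gamma)\wedge i\,\omega^{1\bar1}=\int_N\Omega^2\wedge i\,\omega^{1\bar1}>0,
$$
a contradiction.
\end{proof}

\end{document}
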